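\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\K}{\mathsf K}
\newcommand{\KG}{\mathsf K_{\rm GN}}
\newcommand{\LG}{\Lambda_{\rm GN}}
\newcommand{\LF}{\Lambda_{\rm FS}}
\newcommand{\LL}{\Lambda_{\rm LS}}
\newcommand{\V}{\mathsf V}
\newcommand{\x}{\mathsf x}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Best constants and the exact symmetry range in critical Caffarelli-Kohn-Nirenberg and logarithmic Hardy inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
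\maketitle

\begin{abstract}
In the critical case of the Caffarelli-Kohn-Nirenberg and weighted logarithmic Hardy inequalities, radial functions compete with functions that concentrate at a point. We prove that the best constant is given by one of these two competitors, whatever the weight. Optimal functions are radial up to an exactly identified threshold, and do not exist beyond it. This threshold is not the one of linear instability. The result holds in every dimension for the logarithmic Hardy inequalities. For the Caffarelli-Kohn-Nirenberg inequalities it holds on an interval of exponents which asymptotically fills the admissible range as the dimension grows, and it fails near the Sobolev exponent.
\end{abstract}

\section{Introduction and main results}

Throughout the paper $d\ge2$, $2^*=2d/(d-2)$ (infinite if $d=2$), and
\[
n:=d-1\,,\qquad a_c:=\frac{d-2}2\,,\qquad\vartheta=\vartheta(p,d):=\frac{d\,(p-2)}{2\,p}\,.
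\]
To a weight exponent $a<a_c$ we associate $\Lambda:=(a_c-a)^2$. The following inequalities hold on $C_c^\infty(\R^d\setminus\{0\})$ and extend to its completion for the norm $\||x|^{-a}\nabla\varphi\|_2$.

\medskip\noindent{\bf Caffarelli-Kohn-Nirenberg inequalities (CKN)} \cite{CKN}. If $p\in(2,2^*)$, $\theta\in[\vartheta,1]$ and $b=a-a_c+d/p$, then
\[
\Big(\int_{\R^d}\frac{|\varphi|^p}{|x|^{bp}}\,dx\Big)^{\frac2p}\le\mathsf C_{\rm CKN}(\theta,p,a)\Big(\int_{\R^d}\frac{|\nabla\varphi|^2}{|x|^{2a}}\,dx\Big)^\theta\Big(\int_{\R^d}\frac{\varphi^2}{|x|^{2(a+1)}}\,dx\Big)^{1-\theta}.
\]

\noindent{\bf Weighted logarithmic Hardy inequalities (WLH)} \cite{DDFT}. If $\gamma\ge d/4$ and $\||x|^{-a-1}\varphi\|_2=1$, then
\[
\int_{\R^d}\frac{\varphi^2}{|x|^{2(a+1)}}\,\log\big(|x|^{2(a_c-a)}\varphi^2\big)\,dx\le2\,\gamma\,\log\Big[\mathsf C_{\rm WLH}(\gamma,a)\int_{\R^d}\frac{|\nabla\varphi|^2}{|x|^{2a}}\,dx\Big].
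\]
The endpoint $d=2$, $\gamma=1/2$ is excluded in \cite{DDFT}; it is covered by Theorem~\ref{T:WLH} below.

\medskip Our subject is the \emph{critical case}, $\theta=\vartheta$ or $\gamma=d/4$. To treat both families at once, we define for $\|u\|_2=1$ the entropies
\[
\cH_p[u]:=\frac2{p-2}\,\log\int|u|^p\quad\mbox{if }p>2\,,\qquad\cH_2[u]:=\int u^2\log u^2\,,
\]
which are nondecreasing in $p$. Following \cite{CW}, we pass to the cylinder $\mathcal C=\R\times\Sn$, with its Riemannian measure, by setting $s=\log|x|$, $\omega=x/|x|$ and $u(s,\omega)=|x|^{a_c-a}\varphi(x)$. Let
\[
\cQ_\Lambda[u]:=\big(\|\nabla u\|_2^2+\Lambda\big)\,e^{-\frac2d\,\cH_p[u]}\,,\qquad\K(p,\Lambda):=\inf\big\{\cQ_\Lambda[u]:u\in\mathrm H^1(\mathcal C),\ \|u\|_2=1\big\}\,.
\]
We extend $\cQ_\Lambda$ and $\cH_p$ to $u\ne0$ by zero-homogeneity. The best constants are $\mathsf C_{\rm CKN}(\vartheta,p,a)=\K(p,\Lambda)^{-\vartheta}$ and $\mathsf C_{\rm WLH}(d/4,a)=1/\K(2,\Lambda)$.

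There are two natural upper bounds for $\K$. Functions that concentrate at a point of $\mathcal C$ give the Euclidean Gagliardo-Nirenberg constant
\[
\KG(p,d):=\inf\big\{\|\nabla u\|_2^2\,e^{-\frac2d\,\cH_p[u]}:u\in\mathrm H^1(\R^d),\ \|u\|_2=1\big\}\,,
\]
with $\KG(2,d)=\pi e d/2$ by the logarithmic Sobolev inequality \cite{W}. \emph{Symmetric} functions, that is, functions of $s$ alone, give a constant $\K^*(p,\Lambda)$. A scaling in $s$ shows that
\begin{equation}\label{Kstar}
\K^*(p,\Lambda)^d=d^d\,|\Sn|^2\,\KG(p,1)\,(\Lambda/n)^n\,.
\end{equation}
Up to translations and multiplications by constants, $\K^*$ is achieved only by
\[
u_*(s)=\Big[\cosh\Big(s\,\sqrt{\tfrac{(p^2-4)\Lambda}{4n}}\Big)\Big]^{-\frac2{p-2}}\quad\mbox{if }p>2\,,\qquad u_*(s)=e^{-\Lambda s^2/n}\quad\mbox{if }p=2\,,
\]
and $\|u_*'\|_2^2/\|u_*\|_2^2=\Lambda/n$. The constant $\KG(p,1)$ is explicit and tends to $\pi e/2$ as $p\to2$; see \cite{DDFT}. Altogether
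\begin{equation}\label{upper}
\K(p,\Lambda)\le\min\big\{\K^*(p,\Lambda),\KG(p,d)\big\}=\KG(p,d)\,\min\big\{(\Lambda/\LG)^{n/d},1\big\}\,,
\end{equation}
where $\LG=\LG(p,d)$ is defined by $\K^*(p,\LG)=\KG(p,d)$. For $p=2$ this number is
\[
\LL:=\LG(2,d)=\frac{\pi\,e\,n}2\,|\Sn|^{-2/n}\,.
\]

Let us review what is known. The symmetric optimizers become linearly unstable when $\Lambda$ crosses the Felli-Schneider value \cite{FS,DDFT}, which in the critical case is
\[
\LF=\frac{4\,n^2}{(p+2)^2}\,.
\]
For $\theta=1$, Dolbeault, Esteban and Loss \cite{DEL16} proved that linear instability is the only cause of symmetry breaking; see \cite{FLZ} for a recent extension to other norms of the gradient. For $\theta<1$ there is still a threshold $\Lambda_{\rm s}(\theta,p,d)$ between symmetry and symmetry breaking, but it may lie strictly below the instability value \cite{DETT}. In particular $\LG<\LF$ if $p$ is close to $2$. Explicit lower bounds for the threshold were obtained by Dolbeault, Esteban, Filippas and Tertikas \cite{DEFT}. For the critical WLH, their result applies when $d\ge4$ and stays within the range $\Lambda<(d-1)(d-3)/4$. On the side of existence, we shall use a result of Dolbeault and Esteban.

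\begin{theorem}[{\cite[Theorem 1.4]{DE12}}]\label{T:exist}
If $p\in(2,2^*)$ and $\K(p,\Lambda)<\KG(p,d)$, then $\K(p,\Lambda)$ is achieved.
\end{theorem}

Three questions on the critical case are left open in these papers; see the survey \cite{Oslo} and the numerical studies \cite{Freefem,DE14}. Are the minimizers symmetric up to $\LG$? Do minimizers exist beyond $\LG$? What is the best constant once symmetry is broken? Our first result answers all three for WLH.

\begin{theorem}\label{T:WLH}
Let $d\ge2$ and $p=2$. Then equality holds in \eqref{upper} for every $\Lambda>0$, that is,
\[
\mathsf C_{\rm WLH}(d/4,a)=\frac2{\pi\,e\,d}\,\max\Big\{1,\big(\LL/\Lambda\big)^{\frac{d-1}d}\Big\}\quad\forall\,a<a_c\,.
\]
If $\Lambda\le\LL$, the minimizers are the multiples of the translates of $u_*$. If $\Lambda>\LL$, there is no minimizer.
\end{theorem}

The same picture holds for CKN, although $\KG(p,d)$ is no longer explicit.

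\begin{theorem}\label{T:CKN}
For each $d\ge2$ there is an exponent $p_d\in(2,2^*]$, with
\[
\lim_{d\to\infty}\frac{p_d-2}{2^*-2}=1\,,
\]
such that, for any $p\in(2,p_d)$ and any $\Lambda>0$,
\[
\K(p,\Lambda)=\min\big\{\K^*(p,\Lambda),\KG(p,d)\big\}\,.
\]
If $\Lambda\le\LG(p,d)$, the minimizers are the multiples of the translates of $u_*$. If $\Lambda>\LG(p,d)$, there is no minimizer.
\end{theorem}

A reparametrization in the spirit of \cite{DE14,DEFT} carries this to $\theta>\vartheta$ and identifies the endpoint of the curve $\theta\mapsto\Lambda_{\rm s}$.

\begin{corollary}\label{C:theta}
Let $p\in(2,p_d)$ and $\theta\in(\vartheta,1]$. All optimal functions for CKN are radial if $\Lambda\le\frac1n\big(\frac{d\,\theta}\vartheta-1\big)\LG(p,d)$. Moreover, $\Lambda_{\rm s}(\theta,p,d)\to\LG(p,d)$ as $\theta\to\vartheta_+$.
\end{corollary}

Some restriction on $p$ is necessary in Theorem~\ref{T:CKN}.

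\begin{proposition}\label{P:fail}
If $d\ge3$ and $p$ is close enough to $2^*$, then $\LF<\LG$. For $\Lambda\in(\LF,\LG]$, inequality \eqref{upper} is then strict, minimizers exist, and none of them is symmetric.
\end{proposition}

Our proof does not give the value of $p_d$ in a fixed dimension. Nor does it determine the threshold for $p\ge p_d$ or for $\theta>\vartheta$.

Theorem~\ref{T:WLH} rests on an inequality of independent interest. Here and below, functions on $\Sn$ are integrated with respect to the uniform probability measure, unless stated otherwise.

\begin{theorem}\label{T:sphere}
Let $n\ge1$. For any $v\in\mathrm H^1(\Sn)$ with $\|v\|_2=1$,
\[
\int_{\Sn}v^2\log v^2\le\frac n2\,\log\Big(1+\frac{\|\nabla v\|_2^2}{\LL}\Big)\,,
\]
with equality only if $v$ is constant.
\end{theorem}

The inequality is also asymptotically an equality on concentrating Gaussians. It therefore determines, for the round sphere, the second best constant considered in \cite{Br,CM}. The curvature-dimension method gives $n(n-1)/4$ in place of $\LL$; see \cite{BGL}.

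The main difficulty is that at $\Lambda=\LG$ the infimum is approached in two unrelated ways, and an estimate which is sharp for one of them loses on the other. We deal with this as follows.
\begin{itemize}
\item For $p=2$ we bound the derivative of a ground state energy from above and from below. We integrate one bound starting from the constants and the other one starting from the concentration limit. The two ranges meet in every dimension.
\item For $p>2$ an energy estimate shows that a non-symmetric minimizer at $\Lambda=\LG$ would be highly concentrated. A conformal identity and the second variation then show that such a minimizer requires $\Lambda<\LG$.
\end{itemize}

Section~\ref{S:sphere} contains the proof of Theorem~\ref{T:sphere} and a reduction of the cylinder to the sphere. The two steps for $p>2$ are carried out in Sections~\ref{S:conc} and~\ref{S:obs}. Theorems~\ref{T:WLH} and~\ref{T:CKN} and Corollary~\ref{C:theta} are deduced in Section~\ref{S:proofs}. Section~\ref{S:last} gives some numerical values and the proof of Proposition~\ref{P:fail}.

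\section{An inequality on the sphere and a first symmetry result}\label{S:sphere}

We write $\omega=(\omega_1,\dots,\omega_n,z)$ for the points of $\Sn$. For $y>0$, let
\[
\mathsf m(y):=\max\Big\{2\,\cH_2[v]-\frac{4\,y}n\,\|\nabla v\|_2^2:v\in\mathrm H^1(\Sn),\ \|v\|_2=1\Big\}\,.
\]
By \cite{Ro}, the maximum is achieved by a smooth positive function $v=e^{-f/2}$. In this section $\av g:=\int g\,v^2$, and
\[
\sigma:=\frac ny\,,\qquad I:=\av{|\nabla f|^2}=4\,\|\nabla v\|_2^2\,,\qquad\kappa:=\frac In+n-\sigma\,.
\]
The first and second variations read
\begin{equation}\label{var}
2\,\Delta f-|\nabla f|^2+2\,\sigma f=\mbox{const}\,,\qquad\av{|\nabla g|^2}\ge\sigma\,\big(\av{g^2}-\av g^2\big)\quad\forall\,g\in C^\infty(\Sn)\,.
\end{equation}
The next lemma uses coordinates as test functions, a device which goes back to Hersch (see also \cite{FL}), and the identities of the Bakry-Emery method \cite{BGL}.

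\begin{lemma}\label{L:kappa}
For any $y\in(0,1)$ we have
\[
1-y\le\kappa\le\bar\kappa(y):=1-\frac{(n-1)\,y}{3\,n-(n+1)\,y}\,.
\]
\end{lemma}

\begin{proof}
After a rotation, $\av{\omega_i}=0$ for $i\le n$. Let $S:=\av{1-z^2}$. Summing \eqref{var} over $g=\omega_i$ gives $\sigma S\le n-S$, and the choice $g=z$ gives $\av z^2\ge1-S-S/\sigma$. Since $n\av z=-\av{\nabla z\cdot\nabla f}$, the Cauchy-Schwarz inequality yields
\[
I\ge\frac{n^2\av z^2}S\ge n\,(\sigma+1)-n^2-\frac{n^2}\sigma\,.
\]
This is the lower bound. It also shows that $I>0$.

Let $\mathrm H$ be the Hessian of $f$, $\mathrm H^\circ$ its trace-free part and $C:=\av{\mathrm H(\nabla f,\nabla f)}$. The function $\mathcal Lf:=\Delta f-|\nabla f|^2$ satisfies $\av{g\,\mathcal Lf}=-\av{\nabla g\cdot\nabla f}$, so that $\av{\Delta f}=I$. By \eqref{var}, $\nabla\Delta f=\mathrm H\nabla f-\sigma\nabla f$. Hence
\begin{equation}\label{ids}
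\av{\Delta f\,\mathcal Lf}=\sigma I-C\,,\qquad\av{|\nabla f|^2\mathcal Lf}=-2\,C\,,\qquad\av{(\mathcal Lf)^2}=\sigma I+C\,.
\end{equation}
Bochner's formula $\av{(\mathcal Lf)^2}=\av{|\mathrm H|^2}+(n-1)I+C$ now gives $\av{|\mathrm H|^2}=(\sigma-n+1)\,I$, which means that
\[
1-\kappa=P+Q\qquad\mbox{with}\quad P:=\frac{\av{|\mathrm H^\circ|^2}}I\,,\quad Q:=\frac{\av{(\Delta f-I)^2}}{n\,I}\,.
\]
This settles the case $n=1$. For $n\ge2$, define $X=1/y-1$ and $\xi$ by $\sigma=n\,(1+X)$ and $C=n\,I\,(X+\xi)$. From \eqref{ids} and $\av{(\Delta f)^2}=n\,(\sigma-n+1-P)\,I$ we get
\begin{align*}
\av{|\nabla f|^4}&=\av{(\Delta f)^2}-\sigma I+3\,C=n\,I\,\big((n+2)X+3\,\xi-P\big)\,,\\
\av{\mathrm H^\circ(\nabla f,\nabla f)}&=\tfrac1n\big((n+2)\,C-\av{|\nabla f|^4}\big)=I\,\big((n-1)\,\xi+P\big)\,.
\end{align*}
We insert these expressions in the Cauchy-Schwarz inequalities
\[
\av{\mathrm H^\circ(\nabla f,\nabla f)}^2\le\tfrac{n-1}n\,\av{|\mathrm H^\circ|^2}\av{|\nabla f|^4}\,,\qquad\av{\Delta f\,\mathcal Lf}^2\le\av{(\Delta f-I)^2}\av{(\mathcal Lf)^2}\,,
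\]
and drop a term $nP^2$ from the left side of the first one. The result is
\[
\xi^2\le P\,\frac{(n+2)X+\xi}{n-1}\,,\qquad(1-\xi)^2\le Q\,(1+2X+\xi)\,.
\]
Let $A_1:=\frac{(n+2)X+1}{n-1}$ and $A_2:=2+2X$. If $\xi\le1$, then
\[
1\le|\xi|+|1-\xi|\le\sqrt{PA_1}+\sqrt{QA_2}\le\sqrt{(P+Q)(A_1+A_2)}\,.
\]
If $\xi>1$, dividing the first inequality by $\xi^2$ gives $PA_1\ge1$. In both cases $1-\kappa\ge1/(A_1+A_2)=1-\bar\kappa(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sphere}]
Let $\lambda:=4\LL/n^2$, $\tau_n:=-n\log\lambda$ and $\kappa_n:=n\,(1-\lambda)$. Stirling's formula $\Gamma(x+\frac12)=\sqrt{2\pi}\,(x/e)^xe^{-\delta}$ with $0<\delta<\frac1{24x}$, used at $x=n/2$, shows that $\log2<\tau_n<\log2+\frac1{6n}$. Hence
\[
\tau_n-\kappa_n=n\Big(e^{-\tau_n/n}-1+\frac{\tau_n}n\Big)\ge\frac{(\log2)^2}{2\,n}\Big(1-\frac{\log2}{3\,n}\Big)>\frac{0.18}n\,.
\]
It follows that $0<\kappa_n<\log2$, and in particular
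\begin{equation}\label{LLbounds}
\tfrac14\,n\,(n-1)<\LL<\tfrac14\,n^2\,.
\end{equation}
We claim that
\begin{equation}\label{claim}
\mathsf m(y)<n\,\big(\lambda y-1-\log(\lambda y)\big)\quad\mbox{if }y\ne1/\lambda\,.
\end{equation}
The theorem follows by taking $\lambda y=(1+\|\nabla v\|_2^2/\LL)^{-1}$ for a given nonconstant $v$.

The logarithmic Sobolev inequality $\cH_2[v]\le\frac2n\|\nabla v\|_2^2$ of \cite{MW} says that $\mathsf m=0$ on $[1,\infty)$, so \eqref{claim} holds there. With $k(y):=\mathsf m(y)-n\,(y-1-\log y)$, it remains to prove that
\begin{equation}\label{claim2}
k(y)<\tau_n-\kappa_n\,y\quad\mbox{for }0<y<1\,.
\end{equation}
The function $\mathsf m$ is convex, and $\mathsf m'=-I/n$ wherever it is differentiable. Thus $k$ is locally Lipschitz, $k'=-\kappa$ a.e., and $k(1)=0$. To control $k$ near $0$ we use Brendle's inequality \cite{Bre}: on a closed $n$-dimensional submanifold of a Euclidean space with mean curvature vector $\vec H$, a smooth positive probability density $\rho$ satisfies
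\[
\int\rho\,\Big(\log\rho+n+\frac n2\log(4\pi)\Big)\le\int\frac{|\nabla\rho|^2}\rho+\int|\vec H|^2\rho\,.
\]
On the sphere of radius $r=\sqrt{2n/y}$, where $|\vec H|=n/r$, this is exactly $k(y)\le\tau_n$.

If $y\le0.6$, we integrate the lower bound of Lemma~\ref{L:kappa} from $0$ and obtain $k(y)\le\tau_n-y+y^2/2\le\tau_n-0.7\,y$. This implies \eqref{claim2}.

If $y\ge0.6$, we use $k(y)\le\int_y^1\bar\kappa$. The right side is convex in $y$ because $\bar\kappa$ is nonincreasing, so it is enough to compare it with $\tau_n-\kappa_ny$ at the endpoints. At $y=1$ we have $0<\tau_n-\kappa_n$. At $y=0.6$, the concavity of $\bar\kappa$ gives $\int_{0.6}^1\bar\kappa\le0.4\,\bar\kappa(0.8)$, and we need
\[
\bar\kappa(0.8)=\frac{7\,n}{11\,n-4}<\tau_n+\frac32\,(\tau_n-\kappa_n)\,.
\]
For $n\ge2$ the left side is less than $0.64+0.29/n$ and the right side exceeds $0.69+0.27/n$. For $n=1$ the left side is $1$ and the right side exceeds $1.1$, since $\tau_1=\log(2\pi/e)>0.83$.
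\end{proof}

We now pass from the cylinder to the sphere. The argument is a Gagliardo-Nirenberg form of the slicing method of \cite{DEL12}. For $2\le p<6$ and $u\in\mathrm H^1(\mathcal C)$ with $\|u\|_2=1$, let
\begin{equation}\label{defv}
v(\omega):=\Big(|\Sn|\int_\R u^2\,ds\Big)^{1/2},\quad q:=\frac{2\,(p+2)}{6-p}\,,\quad\cF[v]:=\frac n2\log\Big(1+\frac{\|\nabla v\|_2^2}\Lambda\Big)-\cH_q[v]\,.
\end{equation}

\begin{lemma}\label{L:red}
We have $\frac d2\log\big(\cQ_\Lambda[u]/\K^*(p,\Lambda)\big)\ge\cF[v]$. If $u$ is not symmetric and $\cQ_\Lambda[u]\le\K^*(p,\Lambda)$, then $v$ is not constant and $\cF[v]\le0$.
\end{lemma}

\begin{proof}
Let $T_s:=\|\partial_su\|_2^2$ and $T_\omega:=\|\nabla_\omega u\|_2^2$. For $p>2$ and a.e.\ $\omega$,
\[
\int_\R|u|^p\,ds\le\Big(\frac1{\KG(p,1)}\int_\R|\partial_su|^2\,ds\Big)^{\frac{p-2}4}\Big(\int_\R u^2\,ds\Big)^{\frac{p+2}4}.
\]
We integrate in $\omega$ and use H\"older's inequality with exponents $\frac4{p-2}$ and $\frac4{6-p}$. Since $q-2=\frac{4(p-2)}{6-p}$, we find
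\[
\cH_p[u]\le\frac12\log\frac{T_s}{\KG(p,1)}+\cH_q[v]-\log|\Sn|\,.
\]
For $p=2$ the same bound follows from the logarithmic Sobolev inequality on $\R$ and Jensen's inequality. By the arithmetic-geometric mean inequality, $(T_s+T_\omega+\Lambda)^d\ge d^dn^{-n}\,T_s\,(T_\omega+\Lambda)^n$. In view of \eqref{Kstar},
\[
\frac d2\log\frac{\cQ_\Lambda[u]}{\K^*(p,\Lambda)}\ge\frac n2\log\Big(1+\frac{T_\omega}\Lambda\Big)-\cH_q[v]\,.
\]
The right side is positive if $T_\omega>0$ and $v$ is constant. Finally, $T_\omega\ge\|\nabla v\|_2^2$ by the Cauchy-Schwarz inequality.
\end{proof}

Together with Theorem~\ref{T:sphere}, this shows that $\cQ_{\LL}[u]>\K^*(2,\LL)$ for $p=2$ and any non-symmetric $u$.

\section{Concentration of the non-symmetric competitors}\label{S:conc}

For $p>2$, Lemma~\ref{L:red} cannot be expected to be sharp on concentrating functions. We use it to exclude all the others. In this section and the next one, we consider sequences of parameters $(p,d)$ with $p\in(2,2^*)$, omitting the index, in one of two regimes:
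\begin{itemize}
\item[(A)] $d$ is fixed and $p\to2$, in which case we set $\vartheta_\infty:=0$;
\item[(B)] $d\to\infty$ and $\vartheta(p,d)\to\vartheta_\infty\in[0,1)$.
\end{itemize}
In both regimes $p$ and $q$ tend to $2$, and in (B) we have $n\,(q-2)\to4\,\vartheta_\infty$. The letter $C$ denotes constants which are uniform along the sequence. For $\x\in[0,1]$, let
\[
\Phi(\x):=\min_{w>0}\Big(w-1-\log w+\frac{2\,(1-\vartheta_\infty)\,\x}w\Big)\,.
\]
The minimum is achieved at the root $w(\x)\ge1$ of $w^2-w=2\,(1-\vartheta_\infty)\,\x$, and $\Phi'(\x)=2\,(1-\vartheta_\infty)/w(\x)$. Thus $\Phi$ is strictly concave with $\Phi(0)=0$, so that
\begin{equation}\label{concave}
\Phi'(1)<\Phi(1)<\Phi'(0)\qquad\mbox{and}\qquad\Phi(\x)>\x\,\Phi(1)\quad\forall\,\x\in(0,1)\,.
\end{equation}
In regime (B), these three inequalities will exclude, respectively, concentrated, nearly symmetric and intermediate minimizers.

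\begin{lemma}\label{L:liminf}
In regime {\rm(B)}, let $\Lambda=a_c^2+\frac n4\,(\alpha+o(1))$ with $\alpha\in\R$. Let $v\ge0$ be functions of $z$ in $\mathrm H^1(\Sn)$ with $\|v\|_2=1$, and assume that $t:=\|\nabla v\|_2^2$ satisfies $t/(t+\Lambda)\to\x$. Then
\[
\liminf2\,\cF[v]\ge\Phi(\x)-\alpha\,\x\,.
\]
\end{lemma}

\begin{proof}
We may assume that $\cF[v]$ is bounded from above. Write $z=\cos\zeta$ and $r=\sin\zeta$. The measure on $\Sn$ becomes $c_n\,r^{n-1}d\zeta$, with $c_n^2\sim n/(2\pi)$. The function $h:=\sqrt{c_n}\,r^{(n-1)/2}\,v$ belongs to $\mathrm H^1_0(0,\pi)$ for $n\ge4$, and $\int h^2=1$. Let
\[
m:=\int\frac{h^2}{r^2}\ge1\,,\qquad w:=\frac4{n\,m}\int|h'|^2\,,\qquad\tau:=\frac1{r\sqrt m}\,.
\]
An integration by parts gives $4\,t=n\,m\,w+(n-1)(n-3)\,m-(n-1)^2$, so
\begin{equation}\label{kin}
1+\frac t\Lambda=m\;\frac{(n-1)(n-3)+n\,\big(w+\alpha/m+o(1)\big)}{(n-1)^2+n\,(\alpha+o(1))}\,.
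\end{equation}

Fix $\beta\in(\vartheta_\infty,1)$ and set $k:=\frac{(n-1)(q-2)}{2\beta}$ and $q':=2+\frac{q-2}{1-\beta}$. Then $k\to2\vartheta_\infty/\beta<2$ and $q'\to2$. By H\"older's inequality,
\[
c_n^{\frac{q-2}2}\,\|v\|_q^q=\int h^q\,r^{-k\beta}\le\Big(\int h^2r^{-k}\Big)^\beta\Big(\int h^{q'}\Big)^{1-\beta},
\]
that is, $\cH_q[v]\le-\log c_n+\frac{n-1}k\log\int h^2r^{-k}+\cH_{q'}[h]$. Since $\int\tau^2h^2=1$, we have
\[
\frac1k\log\int h^2r^{-k}\le\frac12\log m-J\,,\qquad J:=\int j(\tau)\,h^2\,,\quad j(\tau):=\frac{\tau^2-1}2-\frac{\tau^k-1}k\,.
\]
The function $j$ decreases on $(0,1)$ and increases on $(1,\infty)$, with $j(1)=j'(1)=0$ and $j''(1)=2-k$. We also have $2\,\cH_{q'}[h]\le\log\big(\int|h'|^2/\KG(q',1)\big)$, where $\KG(q',1)\to\pi e/2$. Collecting the terms, we get
\begin{equation}\label{ent}
2\,\cH_q[v]\le n\log m+\log w-1-2\,(n-1)\,J+o(1)\,.
\end{equation}
The terms $n\log m$ cancel in $2\,\cF[v]$. By \eqref{kin} and \eqref{ent}, the upper bound on $\cF[v]$ forces $w$, $1/w$ and $nJ$ to be bounded. Hence $1/m\to1-\x$ and
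\begin{equation}\label{Flow}
2\,\cF[v]\ge w-1-\log w+2\,n\,J-\alpha\,\x+o(1)\,.
\end{equation}

This is enough if $\x=0$. If $\x>0$, we bound $J$ from below by an uncertainty principle. Since $J\to0$, $\tau$ tends to $1$ in probability with respect to $h^2d\zeta$. Take a small $\delta<1-\sqrt{1-\x}$ and a function $\chi\in C^1$ supported in $[1-\delta,1+\delta]$, with $|\chi(\tau)|\le|\tau-1|$ and $\chi'(1)=1$. The function $\Xi:=-\,\mathrm{sign}(z)\,\chi(\tau)$ vanishes near the equator, where $\tau=m^{-1/2}$, and
\[
\frac{d\,\Xi}{d\zeta}=\sqrt m\;\chi'(\tau)\,\tau\,\sqrt{\tau^2-1/m}\,.
\]
Therefore
\[
m\,(\x+o(1))=\Big(\int\Xi'h^2\Big)^2=4\Big(\int\Xi\,h\,h'\Big)^2\le n\,m\,w\int\chi(\tau)^2h^2\,.
\]
As $2\,j\ge(2-k-C\delta)\,\chi^2$, we obtain $2\,nJ\ge(2-k-C\delta)\,\x/w+o(1)$. We insert this in \eqref{Flow}, minimize with respect to $w$, and let $\delta\to0$ and then $\beta\to1$.
\end{proof}

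\begin{lemma}\label{L:LG}
In regime {\rm(A)}, $\LG\to\LL$. In regime {\rm(B)}, $\LG=a_c^2+\frac n4\,(\Phi(1)+o(1))$.
\end{lemma}

\begin{proof}
The first limit is stated in \cite{Oslo}; here is a short argument. The proof of Lemma~\ref{L:red}, applied on $\R\times\R^n$ with $\Lambda=0$, gives $\KG(p,d)^d\ge d^dn^{-n}\,\KG(p,1)\,\KG(q,n)^n$. By induction on $d$, $\liminf_{p\to2}\KG(p,d)\ge\pi ed/2$. The opposite bound holds because $\cH_p\ge\cH_2$.

In regime (B), we have to show that
\[
n\log\big(\LG/a_c^2\big)=d\log\big(\KG(p,d)/\K^*(p,a_c^2)\big)\to\Phi(1)\,.
\]
For each $(p,d)$, take a nonnegative, radial, compactly supported function which is almost optimal for $\KG(p,d)$, and concentrate it at the point $s=0$, $z=1$. We can arrange that $\cQ_{a_c^2}[u]^d\le(1+\frac1d)\,\KG(p,d)^d$ and $\|\nabla v\|_2^2\ge d^3$. Lemmas~\ref{L:red} and~\ref{L:liminf}, with $\alpha=0$ and $\x=1$, give the lower bound.

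For the upper bound we test $\KG$ with $u^2=\exp(-|x|^w)$, where $w=w(1)$. With $A=d/w$,
\[
\KG(p,d)^d\le\Big(\frac{w^2\,\Gamma(A+2-\frac2w)}{4\,\Gamma(A)}\Big)^d\Big(\frac{|\Sn|\,\Gamma(A)}w\Big)^2\Big(\frac p2\Big)^{\frac{4A}{p-2}}.
\]
Let $E_d:=\frac{2\pi}d\,|\Sn|^2\,(d/2)^{2d}$. By Stirling's formula, the right side equals
\[
E_d\,\exp\Big(w-3-\log w+\frac{2\,(1-\vartheta_\infty)}w+o(1)\Big)=E_d\,e^{\Phi(1)-2+o(1)}\,,
\]
while \eqref{Kstar} gives $\K^*(p,a_c^2)^d=E_d\,e^{-2+o(1)}$.
\end{proof}

We can now prove the main result of this section.

\begin{lemma}\label{L:conc}
In regime {\rm(A)} or {\rm(B)}, let $\Lambda=\LG$. Let $v\ge0$ be nonconstant functions of $z$ with $\|v\|_2=1$ and $\cF[v]\le0$. Then $\|\nabla v\|_2^2/n^2\to\infty$.
\end{lemma}

\begin{proof}
Let $t=\|\nabla v\|_2^2$ and suppose that $t/n^2$ has a finite limit along a subsequence. We first show that this limit is $0$. In regime (B), Lemmas~\ref{L:liminf} and~\ref{L:LG} give $\Phi(\x)\le\x\,\Phi(1)$ with $\x<1$, so $\x=0$ by \eqref{concave}. In regime (A), we may assume that $v\to v_\infty$ weakly in $\mathrm H^1$ and strongly in $\mathrm L^r$ for all $r$ close to $2$. By the monotonicity of the entropies, $\limsup\cH_q[v]\le\inf_{r>2}\cH_r[v_\infty]=\cH_2[v_\infty]$. Hence $\frac n2\log(1+\lim t/\LL)\le\cH_2[v_\infty]$. Since $\|\nabla v_\infty\|_2^2\le\lim t$, Theorem~\ref{T:sphere} implies that $v_\infty$ is constant, and then $\lim t=0$.

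Next we use the improved interpolation inequality of \cite[Theorem~1]{DE20}. If $q>2$ and
\[
\gamma_q:=\frac{(q-1)\,\big(4\,n-1-(n-1)^2(q-2)\big)}{(n+2)^2}\ge0\,,
\]
it states that
\[
\cH_q[v]\le\frac{n_*}2\log\Big(1+\frac{2\,q\,t}{n\,n_*}\Big)\quad\mbox{with}\quad n_*:=\frac{2\,q}{q-2+\gamma_q}\,.
\]
The condition $\gamma_q\ge0$ eventually holds in both regimes, because $\vartheta_\infty<1$. Thus
\[
\cF[v]\ge\frac n2\int_0^t\Big(\frac1{\Lambda+t'}-\frac1{\frac{n^2}{2q}+\frac n{n_*}\,t'}\Big)\,dt'\,.
\]
From $(n+2)^2(q-2+\gamma_q)=4n-1+(10n+2)(q-2)-(n-1)^2(q-2)^2$ we see that $|1-n/n_*|\le C/n$. Moreover, $\frac{n^2}{2q}-\Lambda\ge n/C$. In regime (A) this follows from \eqref{LLbounds}. In regime (B) it follows from \eqref{concave} and $\frac{n^2}{2q}=a_c^2+\frac n4\,(\Phi'(0)+o(1))$. Since $0<t=o(n^2)$, the integrand is positive and $\cF[v]>0$, a contradiction.
\end{proof}

\section{An obstruction to concentration}\label{S:obs}

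In this section $u\ge0$ is a minimizer of $\cQ_\Lambda$ which depends only on $(s,z)$, is even in $s$ and is nondecreasing in $z$.

\begin{lemma}\label{L:obs}
Consider a sequence of such minimizers with $\|\nabla u\|_2^2/(n^2\|u\|_2^2)\to\infty$. Then $\Lambda\to\frac14\,n\,(n-1)$ in regime {\rm(A)}, and $\Lambda\le a_c^2+\frac n4\,(\Phi'(1)+o(1))$ in regime {\rm(B)}.
\end{lemma}

\begin{proof}
\emph{Step 1: identities.} We normalize $u$ by $\|\nabla u\|_2^2+\Lambda\|u\|_2^2=\vartheta\,\|u\|_p^p$ and set
\[
\eps:=p-2\,,\quad\V:=\frac{\int u^p}{\int u^2}\,,\quad\sigma:=\eps\V\,,\quad\av g:=\frac{\int g\,u^2}{\int u^2}\,,\quad\av g_*:=\frac{\int g\,u^p}{\int u^p}\,.
\]
Then $u$ is a smooth positive solution of
\begin{equation}\label{EL}
-\Delta u+\mu\,u=u^{p-1}\,,\qquad\mu=\Lambda+(1-\vartheta)\,\V\,.
\end{equation}
Since $\frac d{2p}\,\sigma=\vartheta\,\V\ge\|\nabla u\|_2^2/\|u\|_2^2$, we have $\sigma/d\to\infty$ and $\mu\to\infty$. For each member of the sequence, $u\,e^{\sqrt\mu\,|s|/2}$ and $|\nabla u|/u$ are bounded, by the maximum principle and Harnack's inequality. This justifies all the test functions used below.

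By \eqref{EL}, $\int|\nabla(gu)|^2+\mu\int g^2u^2=\int|\nabla g|^2u^2+\int g^2u^p$. If $\av g_*=0$, half of the second derivative of $\vartheta\log\cQ_\Lambda$ in the direction $gu$ is therefore
\[
\frac{\av{|\nabla g|^2}}\V-\eps\,\av{g^2}_*-2\Big(\frac{(1-\vartheta)^2}\vartheta+1-\vartheta\Big)\av g^2\,.
\]
It is nonnegative, so for a general $g$ we have
\begin{equation}\label{stab}
\av{|\nabla g|^2}\ge\sigma\,\av{(g-\av g_*)^2}_*+\frac{2\,(1-\vartheta)}\vartheta\,\V\,\big(\av g-\av g_*\big)^2\,.
\end{equation}
The same identity gives $\mu\av{g^2}\le\av{|\nabla g|^2}+\V\av{g^2}_*$. With \eqref{stab} and $\mu\ge(1-\vartheta)\V$, this yields
\begin{equation}\label{poinc}
\av{g^2}-\av g^2+\big(\av g-\av g_*\big)^2=\av{(g-\av g_*)^2}\le\frac C\sigma\,\av{|\nabla g|^2}\,.
\end{equation}

Let $\psi:=z\cosh s$, so that $\Delta\psi=-2a_c\psi$. The vector field $Y=z\sinh s\,\partial_s-\cosh s\,\nabla z$ is conformal: the symmetric part of $\nabla Y$ is $\psi$ times the metric. Multiplying \eqref{EL} by $Y\cdot\nabla u+a_c\psi u$ and using $d/p-a_c=1-\vartheta$, we obtain an identity of Pohozaev and Kazdan-Warner type,
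\[
(\mu-a_c^2)\int\psi\,u^2=(1-\vartheta)\int\psi\,u^p\,.
\]
By the expression of $\mu$, it can be written as
\begin{equation}\label{KW}
(\Lambda-a_c^2)\,\av\psi=(1-\vartheta)\,\V B\,,\qquad B:=\av\psi_*-\av\psi\,.
\end{equation}

\emph{Step 2: moments.} Let $R:=|\nabla\psi|^2=\sinh^2s+1-z^2$. It is the sum of the squares of the $d$ functions $\sinh s,\omega_1,\dots,\omega_n$, whose averages vanish by symmetry. Applying \eqref{stab} to each of them, we get
\begin{equation}\label{Rstar}
\sigma\,\av R_*\le d+\av R\,.
\end{equation}
As $|\nabla\sqrt R|^2\le1+R$, inequality \eqref{poinc} then gives $\sqrt{\sigma\av R}\le\sqrt{d+\av R}+C\sqrt{1+\av R}$. Since $\sigma/d\to\infty$, it follows that
\begin{equation}\label{Rbound}
\av R\to0\qquad\mbox{and}\qquad\sigma\av R\le d+C\sqrt d\,.
\end{equation}
We have $|\psi^2-1|\le R$, and $\av{\psi^2}-\av\psi^2\le C\av R/\sigma$ by \eqref{poinc}. Also, $\av\psi\ge0$ because $u$ is nondecreasing in $z$. Hence $\av\psi\to1$.

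Next let $G:=\V u^{-\eps}$, so that $\av g=\av{Gg}_*$. Define $\nu>0$ by
\[
\eps\,\vartheta\,\nu=\av{(G-1)^2}_*=\av G-1\,.
\]
Testing \eqref{EL} with $u^{1-2\eps}$ and using $\av{G^2}\ge\av G^2\ge\av G$, we find
\[
(1-2\eps)\,\av{|\nabla G|^2}=\eps^2\big(\V\av G-\mu\av{G^2}\big)\le\eps^2\,\vartheta\,\V\av G\,.
\]
Inequality \eqref{stab} with $g=G$ thus implies $\nu+2\,(1-\vartheta)\,\nu^2\le(1+\eps\vartheta\nu)/(1-2\eps)$. With $w=w(1)$, this shows that
\begin{equation}\label{nu}
\limsup\nu\le1/w\,.
\end{equation}

\emph{Step 3: regime} (B). Since
\begin{equation}\label{cov}
B=-\,\av{(\psi-\av\psi_*)(G-1)}_*\,,
\end{equation}
we have $B^2\le\eps\vartheta\nu\,\av{(\psi-\av\psi_*)^2}_*$. By \eqref{stab} with $g=\psi$,
\[
(\V B)^2\Big(\frac1\nu+2\,(1-\vartheta)\Big)\le\vartheta\,\V\av R=\frac d{2p}\,\sigma\av R\le\frac{d^2}4\,(1+o(1))\,.
\]
As $w+2\,(1-\vartheta_\infty)=w^2$, \eqref{nu} gives $\V|B|\le\frac d{2w}\,(1+o(1))$. The claim follows from \eqref{KW} and $\Phi'(1)=2\,(1-\vartheta_\infty)/w$.

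\emph{Step 4: regime} (A). Here we compute the limit of $\V B$. The function $D:=\cosh s-z$ satisfies $|\psi-1|\le D$ and $|\nabla D|^2=R\le D^2+2D$. Moreover $D\le R+2\cdot\mathbf 1_{\{z<0\}}$, and $\av{\mathbf 1_{\{z<0\}}}=O(\sigma^{-2})$ by Chebyshev's inequality for $\psi$. Hence $\av D=O(\sigma^{-1})$ by \eqref{Rbound}. We apply \eqref{poinc} to $D$, then to $D^2$, and finally \eqref{stab} to $D^2$. This gives
\begin{equation}\label{D4}
\av{(\sigma D)^4}+\av{(\sigma D)^4}_*\le C\,.
\end{equation}

Let $\xi=(\xi_0,\xi')\in\R\times\R^n$ be normal coordinates at the point $s=0$, $z=1$, multiplied by $\sqrt\sigma$, and let $U(\xi):=\sigma^{-d/4}u/\|u\|_2$. With respect to the rescaled volume, the two probability measures have densities $U^2$ and $U^p/c$, for some $c>0$. They are tight by \eqref{D4}, and the Dirichlet energy of $U$ is at most $d/(2p)$. Along a subsequence, $U\to U_\infty$ a.e.\ and in $\mathrm L^r_{\rm loc}(\R^d)$ for some $r>2$. By tightness, $\|U_\infty\|_2=1$, $c\to1$, and both measures converge in total variation to $U_\infty^2\,d\xi$. Lower semicontinuity and \eqref{Rstar} give
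\[
\int_{\R^d}|\nabla U_\infty|^2\,d\xi\le\frac d4\,,\qquad\int_{\R^d}|\xi|^2\,U_\infty^2\,d\xi\le d\,.
\]
This is the equality case in Heisenberg's inequality, so $U_\infty^2$ is the standard Gaussian density.

By \eqref{nu}, the function
\[
\frac{G-1}\eps=c\,\frac{U^{-\eps}-1}\eps+\frac{c-1}\eps
\]
has a bounded second moment for $\av\cdot_*$. The first term on the right converges a.e.\ to $|\xi|^2/4$ plus a constant. The second one is then bounded, by Fatou's lemma, and we may assume that it converges. On the other hand, $\sigma(\psi-1)$ converges to $\frac12(\xi_0^2-|\xi'|^2)$ and has a bounded fourth moment by \eqref{D4}. The product is uniformly integrable, and \eqref{cov} gives
\[
\V B=\frac\sigma\eps\,B\ \longrightarrow\ -\frac18\,\mathrm{Cov}\big(\xi_0^2-|\xi'|^2,\,|\xi|^2\big)=\frac{n-1}4\,,
\]
where the covariance is taken for the standard Gaussian measure. By \eqref{KW}, $\Lambda\to a_c^2+\frac14(n-1)=\frac14\,n\,(n-1)$.
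\end{proof}

\section{Proof of the main results}\label{S:proofs}

For given $p\in[2,2^*)$ and $d$, consider the property
\begin{equation}\label{P}
\cQ_{\LG}[u]>\K^*(p,\LG)\quad\mbox{for every non-symmetric }u\in\mathrm H^1(\mathcal C)\,.
\end{equation}
It implies all the conclusions of Theorems~\ref{T:WLH} and~\ref{T:CKN} for these values of $p$ and $d$. Indeed, if $\Lambda>\LG$, any $u$ with finite quotient satisfies $\cQ_\Lambda[u]>\cQ_{\LG}[u]\ge\KG(p,d)$. By \eqref{upper}, the infimum is $\KG(p,d)$ and it is not achieved. If $\Lambda=\ell^2\LG$ with $0<\ell\le1$, we use the scaling of \cite{DETT}. For a non-symmetric $u$ and $u_\ell(s,\omega):=u(s/\ell,\omega)$, we have
\[
\cQ_\Lambda[u]\ge\ell^{2n/d}\,\cQ_{\LG}[u_\ell]>\ell^{2n/d}\,\K^*(p,\LG)=\K^*(p,\Lambda)\,.
\]

\begin{proof}[Proof of Theorem~\ref{T:WLH}]
For $p=2$, property \eqref{P} was obtained at the end of Section~\ref{S:sphere}.
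\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:CKN}]
Let $p_d$ be the infimum of the exponents $p\in(2,2^*)$ for which \eqref{P} fails, or $p_d=2^*$ if there is none. Note that $p-2=4\vartheta/(d-2\vartheta)$. If $p_d=2$ for some $d$, or if $(p_d-2)/(2^*-2)$ does not tend to $1$, then \eqref{P} fails along a sequence in regime (A) or (B). Consider such a sequence and let $\Lambda=\LG$.

There is then a non-symmetric minimizer. If $\K(p,\Lambda)<\K^*(p,\Lambda)=\KG(p,d)$, it is given by Theorem~\ref{T:exist}. Otherwise, any function that violates \eqref{P} is one. We take its absolute value, then its spherical cap symmetrization in $\omega$, then its Steiner symmetrization in $s$. These operations preserve the Lebesgue norms and increase neither $\|\partial_su\|_2$ nor $\|\nabla_\omega u\|_2$. By minimality both quantities are unchanged. We thus obtain a non-symmetric minimizer $u$ as in Section~\ref{S:obs}, which we normalize by $\|u\|_2=1$.

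By Lemma~\ref{L:red}, the function $v$ in \eqref{defv} is nonconstant and $\cF[v]\le0$. By Lemma~\ref{L:conc}, $\|\nabla u\|_2^2/n^2\ge\|\nabla v\|_2^2/n^2\to\infty$. Comparing Lemma~\ref{L:obs} with Lemma~\ref{L:LG}, we find $\LL=\frac14\,n\,(n-1)$ in regime (A) and $\Phi(1)\le\Phi'(1)$ in regime (B). This contradicts \eqref{LLbounds} and \eqref{concave}, respectively.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:theta}]
Write $\Lambda=\frac1n\big(\frac{d\theta}\vartheta-1\big)\Lambda_0$ with $\Lambda_0\le\LG$. If $\|u\|_2=1$ and $t=\|\nabla u\|_2^2$, the quotient associated with CKN is
\[
\frac{(t+\Lambda)^\theta}{\|u\|_p^2}=\frac{(t+\Lambda)^\theta}{(t+\Lambda_0)^\vartheta}\;\cQ_{\Lambda_0}[u]^\vartheta\,.
\]
The first factor is minimal at $t=\Lambda_0/n$, which is the value of $t$ for the minimizers of $\cQ_{\Lambda_0}$. Hence both quotients have the same minimizers, and $\liminf_{\theta\to\vartheta}\Lambda_{\rm s}\ge\LG$. If $\Lambda>\LG$, some fixed function does strictly better than all symmetric functions when $\theta=\vartheta$. This persists for $\theta$ close to $\vartheta$, because the symmetric constant is continuous in $\theta$. Thus $\limsup_{\theta\to\vartheta}\Lambda_{\rm s}\le\LG$.
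\end{proof}

\section{Some numerical values and the limit $p\to2^*$}\label{S:last}

In the critical WLH, the radial optimizers are linearly stable for $a>-1/2$, in every dimension. By Theorem~\ref{T:WLH}, they are optimal exactly for $a\ge a_{\rm LS}:=a_c-\sqrt{\LL}$. For instance $a_{\rm LS}=(1-\sqrt e)/2$ if $d=3$. This threshold hardly depends on $d$, and it tends to $\frac14\log2-\frac12\approx-0.327$.
\[
\begin{array}{c|ccccc}
d&2&3&4&5&10\\\hline
\LL&0.108&0.680&1.754&3.329&18.71\\
\LF&0.25&1&2.25&4&20.25\\
a_{\rm LS}&-0.329&-0.324&-0.324&-0.325&-0.326
\end{array}
\]
For CKN in regime (B), Lemma~\ref{L:LG} gives the explicit approximation
\[
\LG=a_c^2+\frac n4\,\big(2\,w-2-\log w+o(1)\big)\,,\qquad w=\frac{1+\sqrt{9-8\,\vartheta_\infty}}2\,,
\]
while $\LF=a_c^2+\frac n4\,(w^2-w+o(1))$. The two coefficients merge as $\vartheta_\infty\to1$. We conclude by showing that the order of $\LG$ and $\LF$ is reversed near $2^*$. For $d=5$, this can be seen numerically in \cite[Fig.~2]{DEFT}.

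\begin{proof}[Proof of Proposition~\ref{P:fail}]
Let $\eta:=\frac{2p}{p-2}-d$ and $\beta:=\frac{2^*-p}{2^*-2}$, which tend to $0$ as $p\to2^*$. For $u>0$ on $\R^d$ or on $\R$, let $\rho$ and $\rho_*$ be the probability densities proportional to $u^2$ and $u^{2^*}$. Then
\[
2\,\big(\cH_{2^*}[u]-\cH_p[u]\big)=\eta\,\cD_\beta[u]\,,\qquad\cD_\beta[u]:=-\frac1\beta\log\int\rho_*^{1-\beta}\rho^\beta\ge0\,.
\]
The quantity $\cD_\beta$ is invariant under translations, dilations and multiplications by constants. It increases to $\cD_0:=\int\rho_*\log(\rho_*/\rho)$ as $\beta$ decreases to $0$.

The constant $\KG(2^*,d)$ is the Sobolev constant, with extremal function $W=(1+|x|^2)^{-a_c}$, so that $\LG(2^*,d)=a_c^2$. Let $u_p>0$ be optimal for $\KG(p,d)$. Then
\[
d\log\KG(p,d)=d\log\frac{\|\nabla u_p\|_2^2}{\|u_p\|_{2^*}^2}+\eta\,\cD_\beta[u_p]\,.
\]
We test $\KG(p,1)$ with $h=(\cosh s)^{-a_c}$, which is optimal for $\KG(2^*,1)$. Using \eqref{Kstar} and the Sobolev inequality, we get
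\[
n\log\big(\LG/a_c^2\big)\ge\eta\,\big(\cD_\beta[u_p]-\cD_0[h]\big)\,.
\]
Since $\limsup_{p\to2^*}\KG(p,d)\le\KG(2^*,d)$, the functions $u_p$ are asymptotically optimal in the Sobolev inequality. By \cite{Li}, up to the invariances and along a subsequence, $u_p\to W$ in $\mathrm L^{2^*}$ and a.e. We may also assume that $\|u_p\|_2^2\to M\in[\|W\|_2^2,\infty]$. Fix $\beta_0\in(0,1)$. Then $\rho_*^{1-\beta_0}$ converges strongly in $\mathrm L^{1/(1-\beta_0)}$, and $\rho^{\beta_0}$ converges weakly in $\mathrm L^{1/\beta_0}$ to $(W^2/M)^{\beta_0}$. If $d=3$ or $4$, then $M=\infty$ and $\cD_\beta[u_p]\ge\cD_{\beta_0}[u_p]\to\infty$. If $d\ge5$, we get $\liminf\cD_\beta[u_p]\ge\cD_{\beta_0}[W]$, hence $\liminf\cD_\beta[u_p]\ge\cD_0[W]$.

To compare $\cD_0[W]$ with $\cD_0[h]$, let $Z=1/(1+|x|^2)$ in the first case and $Z=1/(1+e^{2s})$ in the second. In both cases $Z$ follows the Beta$(\frac d2,\frac d2)$ law under $\rho_*$. The ratio $\rho/\rho_*$ is proportional to $Z^{-2}$ for $W$ and to $Z^{-1}(1-Z)^{-1}$ for $h$. As $\log Z$ and $\log(1-Z)$ have the same expectation,
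\[
\cD_0[W]-\cD_0[h]=\log\frac{\mathbb E[Z^{-2}]}{\mathbb E[Z^{-1}(1-Z)^{-1}]}=\log\frac{d-2}{d-4}>\frac2{d-2}\,.
\]
On the other hand, $n\log(\LF/a_c^2)=\frac{2\eta}{d-2}+o(\eta)$. Hence $\LF<\LG$ for $p$ close to $2^*$. For $\Lambda\in(\LF,\LG]$, linear instability gives $\K(p,\Lambda)<\K^*(p,\Lambda)\le\KG(p,d)$, and Theorem~\ref{T:exist} applies.
\end{proof}

\end{document}
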